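\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Primitive words and growing context-sensitive grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the position of the language of primitive words between the context-free and the context-sensitive languages. We prove that, over every finite alphabet, it is growing context-sensitive. To this end we show that primitivity can be certified by a sparse set of mismatches, each of which either belongs to a single nested family or has an endpoint in a set of bounded size. We then show that weight-reducing rewriting rules can check such certificates. The complement of the language, on the other hand, is not growing context-sensitive. We do not decide whether the language of primitive words is context-free.
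\end{abstract}
\maketitle

\section{Introduction}
A non-empty word is \emph{primitive} if it is not a power of a shorter word. A long-standing problem in formal language theory asks how simple a grammar for the set $Q$ of all primitive words can be. In 1991 D\"om\"osi, Horv\'ath and Ito conjectured that $Q$ is not context-free as soon as there are two letters \cite{DHI}. The conjecture is the subject of the monograph \cite{DI}; see also the survey \cite{Lischke}. It is known that $Q$ is not linear \cite{Horvath} and that it has no unambiguous context-free grammar \cite{Petersen}. However, the classical pumping and interchange lemmas fail to separate it from the context-free languages, see \cite{DI,Horvath}. In the opposite direction, $Q$ is context-sensitive, and it is even accepted by a two-way deterministic pushdown automaton \cite{Petersen}.

A much studied class between the context-free and the context-sensitive languages is that of the \emph{growing context-sensitive} languages, whose grammars strictly increase the length at every step. It has several features of the context-free class: derivations have linear length, membership is decidable in polynomial time \cite{DW}, and it is an abstract family of languages \cite{BL}. It does not contain the set of squares \cite{Lautemann,BO}. As far as we know, it has remained undecided whether it contains $Q$. A negative answer would have proved the conjecture of D\"om\"osi, Horv\'ath and Ito.

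Our main result is that the answer is positive. The proof is completed at the end of Section~\ref{sec:sim}, and the definitions are recalled in Section~\ref{notation}.

\begin{theor}\label{thA}
Over every finite alphabet, the language of primitive words is growing context-sensitive.
\end{theor}

This falls short of deciding the conjecture, which remains open. It does show that no property shared by all growing context-sensitive languages can be used to prove it.

The starting point is the observation behind the textbook grammar for non-squares: one mismatch at distance $n/2$ shows that a word of length $n$ is not a square. To certify primitivity one needs a mismatch for each prime dividing $n$. The number of these primes is unbounded, and mismatches chosen independently may cross each other in an arbitrary way. We prove that they can always be chosen with very little interaction; cf.\ Definition~\ref{def:cert} and Theorem~\ref{thm:cert}, which also controls their spacing.

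\begin{theor}\label{thB}
There is an absolute constant $C$ with the following property. In every primitive word of length $n$ one can choose a set $A$ of at most $C$ positions and, for each prime $p\mid n$, a pair of positions carrying different letters whose difference has order $p$ modulo $n$, in such a way that the pairs disjoint from $A$ are nested.
\end{theor}

Such a certificate can be checked with logarithmic memory by reading the word from the inside outwards. The checking involves arithmetic, including primality tests. We show in Theorem~\ref{thm:sim} that a growing grammar can pay for these computations with the letters which the certificate does not mention. That result applies to any language with certificates of this kind.

In the last section we show that the primitive words of length $n$ have a linear context-free grammar of size polynomial in $n$ (Corollary~\ref{cor:linear}). We also observe that the deterministic analogue of Theorem~\ref{thA} is false: $Q$ is not a Church--Rosser language (Proposition~\ref{prop:cr}).

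\subsection{Notation and preliminaries}\label{notation}
We fix a finite alphabet $\Sigma$ with at least two letters, since over one letter $Q$ is finite. A word of length $n$ is written $w=w_0\cdots w_{n-1}$, and $0,\dots,n-1$ are its \emph{positions}. For $t\in\mathbb Z$ we put $w_t:=w_{t\bmod n}$. Logarithms are in base $2$, and $\pi(x)$ is the number of primes not exceeding $x$.

The residues $d$ such that $w_t=w_{t+d}$ for all $t$ form a subgroup of $\mathbb Z/n\mathbb Z$, which is trivial exactly when $w$ is primitive. For a prime $p\mid n$, a \emph{$p$-witness} is a pair of positions $\{x,y\}$ such that $w_x\neq w_y$ and $x-y$ has order $p$ in $\mathbb Z/n\mathbb Z$. Since $\mathbb Z/n\mathbb Z$ has a unique subgroup of order $p$, we have
\begin{equation}\label{eq:wit}
w\in Q\iff w \mbox{ has a $p$-witness for every prime } p\mid n.
\end{equation}

We refer to \cite{HU} for generalities on grammars and Turing machines. Consider a grammar whose start symbol $S$ occurs in no right-hand side. It is \emph{growing} if each production $u\to v$ satisfies $u=S$ or $|u|<|v|$. The languages generated by such grammars are called \emph{growing context-sensitive}, and form the class $\mathrm{GCSL}$. The grammar is \emph{weight-increasing} if one can give positive integer weights to the symbols so that, in each production $u\to v$, the total weight of $u$ is less than that of $v$. We use the following facts.
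\begin{enumerate}[(F1)]
\item Every language generated by a weight-increasing grammar is in $\mathrm{GCSL}$ \cite{BL}.
\item The class $\mathrm{GCSL}$ is closed under non-erasing morphisms, inverse morphisms and intersection with regular languages \cite{BL}.
\item The language $\{xx: x\in\{0,1\}^+\}$ is not in $\mathrm{GCSL}$ \cite{Lautemann,BO}.
\item The class $\mathrm{CRL}$ of Church--Rosser languages, introduced in \cite{MNO}, is contained in $\mathrm{GCSL}$ and is closed under complement \cite{BO,NO}.
\end{enumerate}
Only (F1) is needed for Theorem~\ref{thA}. Note also that finitely many words can be added to a language in $\mathrm{GCSL}$ by means of productions $S\to w$.

\section{Sparse certificates of primitivity}\label{sec:cert}
We begin by describing the certificates we are looking for.

\begin{definition}\label{def:cert}
Let $w$ be a word of length $n$ and let $C$ be a positive integer. A \emph{$C$-certificate} for $w$ consists of non-empty sets of positions $A\subset P$ and of elements
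$$a_1<\dots<a_m<b_m<\dots<b_1\qquad(m\geq0)$$
of $P$, such that the following hold.
\begin{enumerate}[(i)]
\item $|A|\leq C$ and $|P|\leq C+2\log n$.
\item For every prime $p\mid n$ there is a $p$-witness which is either one of the pairs $\{a_i,b_i\}$ or a pair $\{x,y\}$ with $x\in A$ and $y\in P$.
\item Every subset of $P$ of diameter less than $n^{4/5}$ has at most $C+3$ elements. Moreover, $b_m-a_m\geq n^{4/5}$ if $m\geq1$.
\end{enumerate}
\end{definition}

The next theorem implies Theorem~\ref{thB}, because for words of bounded length one can let $A$ consist of all positions. The idea is to look at the longest interval on which $w$ agrees with one of its non-trivial rotations. The end of this interval provides witnesses for all large primes at once. Its maximality guarantees so many witnesses for the small primes that we can nest them.

\begin{theorem}\label{thm:cert}
There is an absolute constant $C$ such that every primitive word of length $n\geq32$ has a $C$-certificate.
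\end{theorem}
\begin{proof}
As $\pi(x)/x\to0$, there is an integer $p_0$ such that
\begin{equation}\label{eq:p0}
p-1>6(\pi(p)+1)\qquad\mbox{for all } p\geq p_0.
\end{equation}
Put $C:=2(p_0+9)+2$ and let $w$ be primitive of length $n\geq32$. For $d\not\equiv0\pmod n$, the set
$$D(d):=\{t\in\mathbb Z: w_t\neq w_{t+d}\}$$
is non-empty and invariant under translation by $n$. Let $g\geq 0$ be the largest number of consecutive integers missing from any one of these sets. Choose $d^*$ and $u\in D(d^*)$ such that $u-1,\dots,u-g\notin D(d^*)$, and put $v:=u+d^*$. We divide the primes $p\mid n$ into three groups.

The first group consists of those with $p<p_0$ or $p>n^{1/10}$. There are at most $p_0+9$ of them, and by \eqref{eq:wit} we can choose a witness for each. Let $A$ consist of the positions of these witnesses and of the residues of $u$ and $v$. Then $|A|\leq C$.

The second group consists of the remaining primes with $n/p\leq g$. For such a prime we have
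$$w_{u-n/p}=w_{v-n/p},\qquad w_u\neq w_v.$$
Hence at least one of $\{u,u-n/p\}$ and $\{v,v-n/p\}$, reduced modulo $n$, is a $p$-witness. Let $U$ and $V$ be the sets of residues of the numbers $u-n/p$ and $v-n/p$, respectively, as $p$ ranges over this group. For distinct primes $p,p'$ of the group,
$$n^{4/5}\leq\frac{n}{pp'}\leq\left|\frac np-\frac n{p'}\right|\leq\frac n2.$$
Since $n/2\geq n^{4/5}$, distinct positions in $U$ differ by at least $n^{4/5}$, and the same is true in $V$.

The third group consists of the primes with $p_0\leq p\leq n^{1/10}$ and $n/p\geq g+1$. Put
$$h:=\max\{g+1,\lceil n^{4/5}\rceil\},$$
so that $n/p\geq h$ for each of them. Going through these primes in increasing order, we select for each $p$ one of the $p-1$ numbers $jn/p$ with $1\leq j<p$. We require it to be at distance at least $3h$ from $0$, from $n$ and from all the numbers selected earlier. There are at most $\pi(p)+1$ points to avoid, and each of them excludes at most six candidates. By \eqref{eq:p0}, the selection is possible. The number selected for $p$ has order $p$ modulo $n$.

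Let $d_1>\dots>d_m$ be the selected numbers, and set $a_0:=0$ and $b_0:=d_0:=n$. Each $D(d_i)$ meets every interval of $h$ consecutive integers. We may therefore choose successively
$$a_i\in D(d_i)\quad\mbox{with}\quad a_{i-1}+h\leq a_i<a_{i-1}+2h,$$
and put $b_i:=a_i+d_i$. Then
$$b_i<a_{i-1}+2h+d_{i-1}-3h=b_{i-1}-h,\qquad b_i-a_i=d_i\geq3h.$$
Thus $a_1<\dots<a_m<b_m<\dots<b_1$ are positions, and any two of them differ by at least $h$. The pairs $\{a_i,b_i\}$ are witnesses for the primes of the third group.

Finally, let $P:=A\cup U\cup V\cup\{a_1,b_1,\dots,a_m,b_m\}$. Condition (ii) holds by construction, and (i) holds because $n$ has at most $\log n$ prime divisors. A set of diameter less than $n^{4/5}$ meets each of the last three sets of this union in at most one point, which gives (iii).
\end{proof}

\section{Probing machines and growing grammars}\label{sec:sim}
We now introduce a machine which knows the length of a word, and has access to its letters only through a few assertions.

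\begin{definition}\label{def:probe}
A \emph{probing machine} $M$ is a nondeterministic one-tape Turing machine whose input is a positive integer $n$, written in binary. Certain of its steps \emph{assert} a pair $(x,\sigma)\in\{0,\dots,n-1\}\times\Sigma$, written at that moment on a designated track. A computation is \emph{true for} $w\in\Sigma^n$ if $w_x=\sigma$ for every asserted pair $(x,\sigma)$. We denote by $L(M)$ the set of words for which some accepting computation is true.

The machine $M$ is \emph{sparse} if there are an integer $K\geq1$ and reals $0<\alpha<\beta<1$ with the following property. For every $w\in L(M)$ of sufficiently large length $n$ there are a position $c$ and an accepting computation true for $w$, with asserted positions $x_1,\dots,x_k$ in this order, $k\geq1$, such that:
\begin{enumerate}[(a)]
\item the computation uses at most $K\log n$ cells and at most $n^\alpha$ steps;
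\item each of $0,n-1,x_1,\dots,x_k$ is at distance greater than $n^\beta$ from $c$;
\item the $x_j$ less than $c$ form a strictly decreasing sequence, and those greater than $c$ form a strictly increasing sequence;
\item every set of diameter at most $n^\beta$ contains at most $K$ of the $x_j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sim}
If $M$ is a sparse probing machine, then $L(M)$ is growing context-sensitive.
\end{theorem}

We will construct a finite system of weight-reducing rules, and obtain the grammar by reversing them. The rules turn a short factor of the word into a work tape, which then absorbs the other letters at its two ends. The absorbed letters are counted, and they also pay for the steps of a machine running on the tape. Both mechanisms rest on the familiar device of merging several units into one, which is used for instance to recognize $\{a^{2^n}:n\geq0\}$ by length-reducing rules \cite{MNO}. We set
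$$\theta:=\frac{\beta-\alpha}2,\qquad B:=2^{\lceil1/\theta\rceil+1},\qquad J:=6(2K+2).$$

\smallskip
\noindent\emph{The symbols.} Besides the letters of $\Sigma$ we use two symbols $E,S$ and finitely many \emph{cells}. A cell has a type, which is \emph{left}, \emph{middle} or \emph{right}. It contains
\begin{itemize}
\item a work symbol, and possibly the head and the state, of a machine $M'$ described below;
\item two \emph{digits} $\lambda,\rho\in\{0,\dots,B\}$;
\item an amount of \emph{fuel} $\varphi\in\{0,1,2\}$ and a number of \emph{credits} $\kappa\in\{0,\dots,J\}$.
\end{itemize}
A left or right cell also contains a \emph{gate}, open or closed, and a \emph{stored letter} from $\Sigma$. The weights of $S$, of $E$ and of each letter of $\Sigma$ are $1$, $2$ and $4$, respectively. The weight of a cell is $3+\lambda+\rho+\varphi+\kappa$.

\smallskip
\noindent\emph{The rules.} Each rule applies only if all numbers stay within their ranges.
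\begin{enumerate}[(R1)]
\item A letter is replaced by a cell of any type with blank work symbol and $\lambda=\rho=\varphi=\kappa=0$. Its gate, if any, is open. It contains the head, in the initial state, if and only if it is a left cell.
\item A left cell with open gate \emph{absorbs} the letter immediately to its left. This letter is deleted and becomes the stored letter, $\lambda$ increases by $1$, and $\varphi$ increases by $0$ or $1$. Symmetrically, a right cell with open gate absorbs the letter to its right, with $\rho$ in place of $\lambda$.
\item In a cell with $\lambda=B$ this digit is reset to $0$, and the digit $\lambda$ of the next cell to the right increases by $1$. Symmetrically, the digits $\rho$ are carried to the left.
\item In a cell with $\varphi=2$ the fuel is reset to $0$, and either this cell gains one credit or an adjacent cell gains one unit of fuel.
\item The machine $M'$ makes one step, and the cell it was scanning loses one credit.
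\item A left cell containing the accepting state is replaced by $E$. Moreover, $EX\to E$ for each middle cell $X$, and $EX\to S$ for each right cell $X$.
\end{enumerate}
There are finitely many rules, each involves at most two adjacent symbols, and each strictly decreases the weight.

\smallskip
\noindent\emph{The machine $M'$.} It runs on a tape consisting of a left cell, some middle cells and a right cell, numbered $1,\dots,s$. It can read the digits, the gate and the stored letter of the scanned cell, but it can alter only the work symbol and the gate. Its work alphabet is so large that, when $s=\lceil\theta\log n\rceil$, the tape can hold $K\log n$ cells of $M$ and the boundedly many numbers at most $n$ used below.

First $M'$ counts its $s$ cells, guesses numbers $n,c$ with $1\leq c\leq n-1-s$, and starts $M$ on input $n$. It then works in rounds, each made of a \emph{preparation} followed by some \emph{checks}.

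During a preparation it continues the simulation of $M$ through at most $2K$ assertions. It converts each asserted pair $(x,\sigma)$ into a triple
$$(\mathrm{left},\,c-x,\,\sigma)\ \mbox{ if }x<c,\qquad(\mathrm{right},\,x-c-s+1,\,\sigma)\ \mbox{ if }x\geq c+s,$$
and it rejects if $c\leq x<c+s$. The side and the letter are kept in the finite control. The number is written in base $B$ on a track of its own, one digit per cell, with the least significant digit at the end given by the side.

The triples are then checked in order. To check $(\mathrm{left},t,\sigma)$, the head goes to the left cell, closes the gate, and then verifies that the stored letter is $\sigma$. It crosses the tape from left to right, verifying in each cell that $\lambda$ equals the corresponding digit of $t$. Finally it returns and reopens the gate. A failed verification causes rejection. Right triples are checked symmetrically.

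In the last round, the preparation must bring $M$ to acceptance, and two \emph{closing checks} are appended. They concern the number $n-c-s$ on the right and then the number $c$ on the left. They ignore the stored letter and leave the gate closed. After them $M'$ accepts, with its head in the left cell.

A check consists of three sweeps, so we can arrange that it takes at most six steps in any one cell. The checks of one round thus use at most $J$ credits from each cell.

\smallskip
Theorem~\ref{thm:sim} will follow from two lemmas. In the first one, the rules may be applied in any order.

\begin{lemma}\label{lem:sound}
If $w\in\Sigma^+$ can be rewritten to $S$, then $w\in L(M)$.
\end{lemma}
\begin{proof}
No rule removes $S$, and $E$ disappears only by turning into $S$. Hence exactly one $S$ and one $E$ are created. Cells keep their types and their relative order, and they disappear only through (R6). It follows that exactly one left cell and one right cell are created, in this order from left to right, and that all middle cells lie between them. The letters between these two cells cannot be absorbed, so they are all turned into middle cells.

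The cells therefore come from consecutive positions $c',\dots,c'+s-1$ of $w$, and all other letters are absorbed. We may assume that the applications of (R1) come first. Until (R6) is used, the rewriting then consists of a computation of $M'$ interleaved with applications of (R2)--(R4), and this computation accepts.

Let $\lambda_i$ be the digit $\lambda$ of cell $i$. By (R2) and (R3), the number of letters absorbed on the left is at all these times equal to
\begin{equation}\label{eq:count}
\sum_{i=1}^s\lambda_iB^{i-1}.
\end{equation}
Consider a successful check of a number $t$ on the left. When the head verifies $\lambda_1$, the gate is closed and $\lambda_1<B$. So $\lambda_1$ cannot change before the gate reopens. Inductively, when the head verifies $\lambda_i$, the digits $\lambda_1,\dots,\lambda_{i-1}$ are frozen at values less than $B$, and $\lambda_i<B$. Cell $i$ can then neither receive nor emit a carry, so $\lambda_i$ is frozen as well. At the end of the sweep, \eqref{eq:count} equals $t$. Hence exactly $t$ letters had been absorbed on the left when the gate was closed, and the stored letter was $w_{c'-t}$. Likewise, in a successful check of $t$ on the right, exactly $t$ letters had been absorbed on that side and the stored letter was $w_{c'+s-1+t}$.

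After a closing check no further letter is absorbed on its side. The closing checks therefore give $c'=c$ and $|w|-c'-s=n-c-s$, so that $|w|=n$. The other checks now say that $w_x=\sigma$ for every asserted pair $(x,\sigma)$. Thus the simulated accepting computation of $M$ is true for $w$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every sufficiently long $w\in L(M)$ can be rewritten to $S$.
\end{lemma}
\begin{proof}
Let $n=|w|$, and take $c$ and a computation as in Definition~\ref{def:probe}. Put $s:=\lceil\theta\log n\rceil$, so that $B^s>n$ and $2^{s+1}\leq4n^\theta$. For large $n$ we have $2\leq s\leq n^\beta/2$. By (b), we can use (R1) to build a tape on the positions $c,\dots,c+s-1$, none of which is among $0,n-1,x_1,\dots,x_k$.

We first fix the order of absorption. For $j=1,\dots,k$ in turn, we absorb letters on the side of $x_j$, up to and including the one at $x_j$. This is possible by (c). At the end we absorb whatever remains. After each absorption we perform all available carries. Since $B^s>n$, the digits $\lambda$ and $\rho$ then give the ordinary base-$B$ expansions of the two counts.

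Let $\tau_j$ be the total number of letters absorbed when $x_j$ has just been absorbed, and let $\tau_0:=0$. If $i<j$ and $x_i,x_j$ are on the same side, then $\tau_j-\tau_i\geq|x_j-x_i|$. Among any $2K+1$ consecutive assertions, $K+1$ are on the same side. Hence (d) yields
\begin{equation}\label{eq:gaps}
\tau_{j+2K}-\tau_j>n^\beta\qquad(1\leq j\leq k-2K).
\end{equation}
Divide the assertions into consecutive batches, starting a new batch at each $j$ for which
\begin{equation}\label{eq:long}
\tau_j-\tau_{j-1}\geq\frac{n^\beta}{2K}.
\end{equation}
This inequality holds for $j=1$, because $\tau_1\geq n^\beta-s$ by (b). By \eqref{eq:gaps}, each batch has at most $2K$ members. We let $M'$ guess $n$ and $c$ correctly and devote one round to each batch. It remains to supply it with credits.

Suppose that no cell holds fuel, and that cell $i$ has fewer than $J$ credits. We claim that it can be given one more credit during the next $2^{s+1}$ absorptions. At least $2^s$ of these take place on the same side, say on the left. Let exactly $2^i$ of the latter produce a unit of fuel, and let no other absorption do so. Whenever one of the cells $1,\dots,i-1$ holds two units, use (R4) to pass one unit to the right. Then cell $\ell$ receives $2^{i-\ell+1}$ units in total, for $1\leq\ell\leq i$. In particular cell $i$ receives two units, which it converts into a credit. Afterwards, again no cell holds fuel. The argument on the right is symmetric, and the claim follows.

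By (a), each preparation, including the initial guesses in the first round, takes at most $n^\alpha(\log n)^{O(1)}$ steps. Before each of these steps we supply a credit to the scanned cell, if it has none. After the preparation we raise the number of credits of every cell to $J$. Altogether this requires at most
$$4n^\theta\left(n^\alpha(\log n)^{O(1)}+Js\right)=o(n^\beta)$$
absorptions, as $\alpha+\theta<\beta$. By \eqref{eq:long}, for large $n$ all of this can be done after the previous round and before the first position of the batch is absorbed. Both gates are open during a preparation, and the preparation does not depend on the digits or on the stored letters.

Now, for each $x_j$ of the batch, we continue absorbing until $x_j$ has been absorbed, and then let $M'$ perform the corresponding check. The check succeeds because the computation is true for $w$. In the last round we also absorb the remaining letters and perform the closing checks. The credits already in the cells pay for all the checks of the round. In the end only the tape is left, with the accepting state in its left cell, and (R6) rewrites it to $S$.
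\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Reversing the rules gives a weight-increasing grammar with start symbol $S$ and terminal alphabet $\Sigma$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it generates a subset of $L(M)$ which misses only finitely many words. We conclude by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $C$ be as in Theorem~\ref{thm:cert}. We define a probing machine $M$. On input $n$ it guesses a list of at most $C$ pairs $(x,\sigma)\in\{0,\dots,n-1\}\times\Sigma$ and sets $r:=n$. It also has a register for one further pair, initially empty. It then repeats the following instructions any number of times.
\begin{enumerate}
\item Guess a pair $(y,\sigma')$ and assert it. If it occurs in the list, mark it there.
\item For each pair $(x,\sigma)$ in the list or in the register with $\sigma\neq\sigma'$, compute the order $e=n/\gcd(n,x-y)$ of $x-y$ modulo $n$. Test by trial division whether $e$ is prime. If it is, remove all factors $e$ from $r$.
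\item Optionally, replace the content of the register by $(y,\sigma')$.
\end{enumerate}
The machine may accept when $r=1$ and all pairs of the list are marked.

Suppose that an accepting computation is true for $w$. Every pair used in (2) is asserted at some moment, so it records a letter of $w$ correctly. Hence a prime $p$ is removed from $r$ only if $w$ has a $p$-witness. By \eqref{eq:wit}, we have $L(M)\subset Q$.

Conversely, let $w$ be primitive of large length $n$, and take a $C$-certificate for it. By (iii), there are $\lfloor n^{4/5}\rfloor$ consecutive positions in $[a_m,b_m]$, or in $[0,n-1]$ if $m=0$, and at most $C+3$ of them belong to $P$. For large $n$, among them we find more than $2n^{3/4}+3$ consecutive positions outside $P$. Let $c$ be a middle position of this interval. Then $c$ is at distance greater than $n^{3/4}$ from $P\cup\{0,n-1\}$, and $a_m<c<b_m$ if $m\geq1$.

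We enumerate $P$ moving away from $c$: first to the left as far as $a_m$, then to the right as far as $b_m$, then further to the left as far as $a_{m-1}$, and so on. After $b_1$ we list the remaining elements on the left, and then those on the right. Let $M$ guess the list $\{(x,w_x):x\in A\}$ and assert the pairs $(y,w_y)$, for $y\in P$, in this order. Let it write to the register exactly when $y$ is one of the $a_i$.

A witness $\{x,y\}$ with $x\in A$ and $y\in P$ is noticed when $y$ is asserted. A witness $\{a_i,b_i\}$ is noticed when $b_i$ is asserted. By (ii), the computation accepts. It uses $O(\log n)$ cells. By (i) it involves $O(\log n)$ primality tests, so it takes $n^{1/2}(\log n)^{O(1)}$ steps. Conditions (a)--(c) therefore hold with $\alpha=2/3$, $\beta=3/4$ and a suitable $K\geq C+3$, and (d) follows from (iii).

Thus $M$ is sparse and $Q\setminus L(M)$ is finite. By Theorem~\ref{thm:sim}, the language $Q$ is growing context-sensitive.
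\end{proof}

\section{Primitive words and related classes of languages}\label{sec:classes}
When the length is fixed, the configurations of the probing machine can serve as nonterminals. This gives the following consequence of our certificates.

\begin{corollary}\label{cor:linear}
For $n\geq2$, the set $Q\cap\Sigma^n$ is generated by a linear context-free grammar of size $n^{O(1)}$.
\end{corollary}
\begin{proof}
We may assume that $n$ is large. Let $M$ and $K$ be as in the proof of Theorem~\ref{thA}. We take nonterminals $[i,j,\gamma]$, where $0\leq i\leq j\leq n$ and $\gamma$ is one of the $n^{O(1)}$ configurations of $M$ using at most $K\log n$ cells. For $i<j$ and $\sigma\in\Sigma$ we include the productions
$$[i,j,\gamma]\to\sigma\,[i+1,j,\gamma],\qquad[i,j,\gamma]\to[i,j-1,\gamma]\,\sigma.$$
For each step from $\gamma$ to $\gamma'$ we include
\begin{align*}
[i,j,\gamma']&\to[i,j,\gamma]&&\mbox{if it asserts nothing},\\
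[i,j,\gamma']&\to\sigma\,[i+1,j,\gamma]&&\mbox{if it asserts $(i,\sigma)$ and $i<j$},\\
[i,j,\gamma']&\to[i,j-1,\gamma]\,\sigma&&\mbox{if it asserts $(j-1,\sigma)$ and $i<j$}.
\end{align*}
The start symbol produces $[0,n,\gamma]$ for each accepting $\gamma$. If $\gamma_0$ is the initial configuration on input $n$, each $[i,i,\gamma_0]$ produces the empty word.

A derivation of $w$, read backwards, gives an accepting computation true for $w$, so $w\in Q$. Conversely, a true accepting computation satisfying (a)--(c) gives a derivation ending with $[c,c,\gamma_0]$. We have constructed such a computation for every long primitive word.
\end{proof}

In particular, the conjecture of D\"om\"osi, Horv\'ath and Ito cannot be proved through a superpolynomial lower bound for context-free grammars of the sets $Q\cap\Sigma^n$. This agrees with Horv\'ath's result that $Q$ satisfies the interchange lemma \cite{Horvath}.

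Our rewriting system relies on guessing. A standard reduction to (F3) shows that this cannot be avoided.

\begin{propo}\label{prop:cr}
The complement of $Q$ is not growing context-sensitive. Consequently, $Q$ is not a Church--Rosser language.
\end{propo}
\begin{proof}
Let $a,b\in\Sigma$ be distinct, and define an injective morphism $f:\{0,1,\#\}^*\to\Sigma^*$ by
$$f(0)=ab,\qquad f(1)=ab^2,\qquad f(\#)=ab^3.$$
Let $v=x\#y\#$ with $x,y\in\{0,1\}^+$, and suppose that $f(v)=z^e$ with $e\geq2$. Each copy of $z$ begins with $a$, so $z=f(v')$ for some word $v'$, and $v=(v')^e$. Counting the symbols $\#$ gives $e=2$, and then $x=y$. Conversely, $f(x\#x\#)$ is a square. Hence
$$f^{-1}(\Sigma^*\setminus Q)\cap\{0,1\}^+\#\{0,1\}^+\#=\{x\#x\#:x\in\{0,1\}^+\}.$$
If $\Sigma^*\setminus Q$ were in $\mathrm{GCSL}$, then by (F2) so would be this language. A class with the closure properties in (F2) is also closed under limited erasing \cite[Chapter~11]{HU}. We could therefore delete the two symbols $\#$, contradicting (F3). The second statement follows from (F4).
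\end{proof}

Let $\mathrm{LIN}$, $\mathrm{UCFL}$ and $\mathrm{CFL}$ denote the linear, the unambiguous context-free and the context-free languages. We have the inclusions
\begin{equation}\label{inclusions}
\mathrm{LIN}\cup\mathrm{UCFL}\subset\mathrm{CFL}\subset\mathrm{GCSL},\qquad\mathrm{CRL}\subset\mathrm{GCSL}.
\end{equation}
The language $Q$ lies outside $\mathrm{LIN}$ and $\mathrm{UCFL}$ by \cite{Horvath,Petersen}, outside $\mathrm{CRL}$ by Proposition~\ref{prop:cr}, and inside $\mathrm{GCSL}$ by Theorem~\ref{thA}. The only class in \eqref{inclusions} for which its membership is undecided is $\mathrm{CFL}$.

The rules of Section~\ref{sec:sim} can compute the prime divisors of the length, and the resulting sets of lengths need not be ultimately periodic. It would be interesting to know whether $Q$ can be generated without such power.

\begin{question}
\emph{Is $Q$ a multiple context-free language? Is it a finite intersection of context-free languages?}
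\end{question}

\begin{thebibliography}{99}
\bibitem{BL} G.~Buntrock and K.~Lory\'s, \emph{On growing context-sensitive languages}, Automata, Languages and Programming (ICALP 1992), Lecture Notes in Comput. Sci. 623, Springer, 1992, 77--88.

\bibitem{BO} G.~Buntrock and F.~Otto, \emph{Growing context-sensitive languages and Church--Rosser languages}, Inform. and Comput. \textbf{141} (1998), 1--36.

\bibitem{DW} E.~Dahlhaus and M.~K.~Warmuth, \emph{Membership for growing context-sensitive grammars is polynomial}, J. Comput. System Sci. \textbf{33} (1986), 456--472.

\bibitem{DHI} P.~D\"om\"osi, S.~Horv\'ath and M.~Ito, \emph{Formal languages and primitive words}, Publ. Math. Debrecen \textbf{42} (1993), 315--321.

\bibitem{DI} P.~D\"om\"osi and M.~Ito, \emph{Context-free languages and primitive words}, World Scientific, 2015.

\bibitem{HU} J.~E.~Hopcroft and J.~D.~Ullman, \emph{Introduction to automata theory, languages, and computation}, Addison-Wesley, 1979.

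\bibitem{Horvath} S.~Horv\'ath, \emph{Strong interchangeability and nonlinearity of primitive words}, Algebraic Methods in Language Processing, University of Twente, 1995, 173--178.

\bibitem{Lautemann} C.~Lautemann, \emph{One pushdown and a small tape}, Dirk Siefkes zum 50.~Geburtstag (K.~W.~Wagner, ed.), TU Berlin and Universit\"at Augsburg, 1988, 42--47.

\bibitem{Lischke} G.~Lischke, \emph{Primitive words and roots of words}, arXiv:1104.4427 (2011).

\bibitem{MNO} R.~McNaughton, P.~Narendran and F.~Otto, \emph{Church--Rosser Thue systems and formal languages}, J. ACM \textbf{35} (1988), 324--344.

\bibitem{NO} G.~Niemann and F.~Otto, \emph{The Church--Rosser languages are the deterministic variants of the growing context-sensitive languages}, Inform. and Comput. \textbf{197} (2005), 1--21.

\bibitem{Petersen} H.~Petersen, \emph{On the language of primitive words}, Theoret. Comput. Sci. \textbf{161} (1996), 141--156.
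\end{thebibliography}

\end{document}
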